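\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\calO}{\mathcal{O}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\PP}{\mathbf{P}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\divi}{div}

\begin{document}

\title[Multicanonical systems and singular Iitaka fibers]
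{On the multicanonical systems of \\ varieties with singular Iitaka fibers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the multicanonical systems of a nonsingular projective variety $X$
in positive characteristic whose generic Iitaka fiber has a regular minimal
model of bounded degree. The geometric generic fiber may be non-normal or
non-reduced, and $X$ need not be minimal. We show that if the image of
$|m_0K_X|$ has dimension $\kappa(X)$, then a bounded multiple of $m_0K_X$
gives the Iitaka fibration. We also bound $m_0$ in three cases: good minimal
models, bases of maximal Albanese dimension, and Kodaira dimension $1$ in
dimension $3$ or in large characteristic. The main tool is an extension of
the inequality of Raynaud and Lang for quasi-elliptic surfaces to
fibrations of any dimension, separable or not.
\end{abstract}

\maketitle

\section{Introduction}
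Let $X$ be a nonsingular projective variety of dimension $n$ and Kodaira
dimension $\kappa\geq 1$ over an algebraically closed field $k$ of
characteristic $p$. The ratios of multicanonical forms of the same degree
generate a subfield of $k(X)$. We denote by $K$ its algebraic closure in
$k(X)$. We say that $|mK_X|$ \emph{gives the Iitaka fibration} if the ratios
of elements of $H^0(X,mK_X)$ generate $K$. The following question goes back
to Iitaka \cite{I} (see also Hacon and McKernan \cite[Conjecture 1.7]{HM}).

\begin{question}\label{question}
Can one find an integer $m$, depending only on $n$, for which $|mK_X|$ gives
the Iitaka fibration?
\end{question}

The answer is known for surfaces and in characteristic $0$.

\begin{theorem}
$(1)$ Let $n=2$ and $\kappa=1$. Every $m\geq 14$ works for elliptic surfaces
(Katsura and Ueno \cite{KU}, Katsura \cite{K}), and every $m\geq 6$ works for
quasi-elliptic surfaces (Katsura \cite{K2}, Katsura and Saito \cite{KS}).

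$(2)$ Let $p=0$. There is a bound in terms of $n$ and invariants of the
general fiber (Fujino and Mori \cite{FM} for $\kappa=1$, Birkar and Zhang
\cite{BZ} in general). By the recent preprints \cite{O} and \cite{HLS},
there is a bound in terms of $n$ alone.
\end{theorem}

From now on let $p>0$. The proofs of (2) rest on the positivity of the
relative canonical divisor. This fails when the geometric generic fiber is
badly singular, and so does the subadditivity of the Kodaira dimension
\cite{CEKZ}. For a quasi-elliptic surface over a curve of genus $g$, the
substitute is the inequality $\chi(\calO_X)\geq(1-g)/3$ (cf.\ Raynaud
\cite{Ra}, Lang \cite{La} and \cite{K2}). For $\kappa\geq2$ there are two
further difficulties. The geometric generic fiber can be non-reduced, as is
the regular cubic $x^3+sy^3+tz^3=0$ over $k(s,t)$ for $p=3$. Moreover, a
multicanonical map with an image of dimension $\kappa$ can differ from the
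Iitaka fibration by an inseparable map.

We treat these difficulties in all dimensions, for generic fibers of bounded
degree.

\begin{definition}
We say that $X$ is \emph{of type} $(b,d)$ if $k(X)$ is the function field of
a regular projective variety $Y$ over $K$ such that $K_Y$ is torsion of order
$b$ and $Y$ has a very ample divisor $A$ with $A^{n-\kappa}\leq d$.
\end{definition}

Nothing is assumed about $Y\otimes_K\bar K$. The system $|mK_X|$ is empty
unless $b$ divides $m$. Our results are the following. None of the constants
depends on $p$.

\begin{theorem}\label{mainA}
There is a constant $C=C(n,d)$ with the following property. If $X$ is of type
$(b,d)$ and the image of $|m_0K_X|$ has dimension $\kappa$, then $|mK_X|$
gives the Iitaka fibration for every multiple $m\geq Cm_0$ of $b$.
\end{theorem}

\begin{theorem}\label{mainB}
There are constants $M=M(n,d)$ and $p_0=p_0(n,d)$ with the following
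property. Let $X$ be of type $(b,d)$, and assume one of the following.

$(1)$ $K_X$ is semi-ample, and $Y$ is the generic fiber of the fibration
defined by it.

$(2)$ A model of $K$ has a rational map to an abelian variety which is
generically finite onto its image.

$(3)$ $\kappa=1$, and either $n\leq 3$ or $p\geq p_0$.

\noindent
Then $|mK_X|$ gives the Iitaka fibration for every multiple $m\geq Mb$ of $b$.
\end{theorem}

In (3), the condition on $n$ and $p$ may be replaced by the existence of
projective resolutions of $n$-folds over algebraically closed fields of
characteristic $p$. Theorem \ref{mainA} and the cases (2) and (3) do not use
a minimal model of $X$. For the analogues of quasi-elliptic surfaces, the
bounds depend only on the dimension.

\begin{corollary}\label{mainC}
Assume that $\kappa=n-1$ and that the regular projective curve over $K$ with
function field $k(X)$ has genus $1$ and is not smooth. Then the conclusion of
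Theorem \ref{mainA} holds with $b=1$ and $C=C(n)$. If moreover $K_X$ is
semi-ample or the condition $(2)$ holds, then $|mK_X|$ gives the genus $1$
fibration for every $m\geq M(n)$.
\end{corollary}

These results do not settle Question \ref{question}. The bounds depend on the
fiber, so that elliptic fibrations without a multisection of bounded degree
are not covered. Outside the three cases of Theorem \ref{mainB} we do not
bound $m_0$. Our constants are far from best possible.

The central result is Theorem \ref{inequality}. Let $B$ be the base, let $D$
be the $\Q$-divisor on $B$ which carries the multicanonical forms, and let
$\Delta$ be the boundary given by the multiplicities of fibers. The theorem
bounds $K_B+\Delta$ by a constant multiple of $D+H$, where $H$ is any divisor
whose linear system is generically finite. For a quasi-elliptic surface, the
inequality quoted above gives $\deg K_B\leq\frac65\deg D$. Non-reduced fibers
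are handled by Lemma \ref{gap}. It shows that a large gap in a strong
Harder--Narasimhan filtration on $B$ is already present before any Frobenius
pull-back, because $K$ is algebraically closed in $k(X)$.

The closest works in the literature in positive characteristic are the
canonical bundle formulas in relative dimension $1$ of Witaszek \cite{W} and
Chen, Wang and Zhang \cite{CWZ}, and the effective results of Zhang \cite{Z}
for threefolds of general type. We use several known ideas. Generation by
Frobenius traces is due to Keeler \cite{Ke} and Musta\c{t}\u{a} and Schwede
\cite{MS}, and its use for direct images to Patakfalvi \cite{P} and Ejiri
\cite{E}. Codogni and Patakfalvi \cite{CoP} compare slopes of direct images
with thresholds of the fiber in characteristic $0$. The estimate of gaps by a
second fundamental form is standard (cf.\ Langer \cite{L}).

Section 2 contains the facts on slopes which we need. We estimate the slopes
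of direct images in Section 3 and deduce the inequality on the base in Section
4. Section 5 concerns Seshadri constants and is used only for Theorem
\ref{mainB} (1). The results above are proved in Section 6.

\section{Preliminaries}
Let $B$ be a normal projective variety of dimension $\kappa\geq1$ with
function field $K$. Divisors are Weil divisors. For $\Q$-divisors we write
$G\preceq G'$ if $G'-G$ is $\Q$-linearly equivalent to an effective
$\Q$-divisor. We call $G$ big if $G\succeq G'$ for some ample $\Q$-divisor
$G'$. We denote by $F$ the absolute Frobenius morphism, we put $q=p^e$, and we
denote by $\Tr:F^e_*\omega\to\omega$ the trace map. It is surjective on the
nonsingular locus.

A \emph{degree function} is a $\Q$-linear map $\deg$ from the $\Q$-divisors on
$B$ to $\mathbf R$ which is zero on principal divisors and non-negative on
effective ones. It vanishes on a numerically trivial Cartier divisor, since
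adding any multiple of such a divisor preserves ampleness.

\begin{lemma}\label{duality}
Let $D$ be big. If $\deg G\geq\deg D$ for every degree function, then
$G\succeq0$.
\end{lemma}
\begin{proof}
The function $\sigma(G')=\inf\{t\in\Q\mid G'\preceq tD\}$ is finite and
sublinear. By the Hahn--Banach theorem there is a $\Q$-linear function
$\deg\leq\sigma$ with $\deg(-G)=\sigma(-G)$. It is a degree function and
$\deg D=1$. Hence $\sigma(-G)\leq-1$.
\end{proof}

Let $H$ be an integral divisor. We call $H$ \emph{generically finite} if the
image of $|H|$ has dimension $\kappa$. Such a divisor is big. We call $H$
\emph{spanning} if $H^0(B,qH)\subset K$ spans $K$ over $K^q$ for all large $q$.

\begin{lemma}\label{adjoint}
Let $H$ be generically finite. Then $(\kappa+1)H$ is spanning, and $|K_B+G|$
is birational for every integral divisor $G\succeq(\kappa+2)H$.
\end{lemma}
\begin{proof}
We may assume that $H^0(H)$ contains $g_0=1$ and algebraically independent
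functions $g_1,\dots,g_\kappa$. Let $\{u_s\}$ be a basis of $K$ over
$K_0=k(g_1,\dots,g_\kappa)$. The functions $g^Iu_s$ with
$I\in\{0,\dots,q-1\}^\kappa$ span $K$ over $K_0^q$. Their poles are bounded
by $\kappa qH$ plus a fixed divisor. Since $H$ is big, for large $q$ one
non-zero function multiplies all of them into $H^0((\kappa+1)qH)$. This proves
the first assertion.

In the same way, for large $q$ there is a non-zero rational $\kappa$-form $w$
such that all $wg^Iu_sg_i^q$ lie in $H^0(K_B+qG)$. Their traces
$g_i\Tr(wg^Iu_s)$ lie in $H^0(K_B+G)$. The forms $\Tr(wg^Iu_s)$ span the space
of rational $\kappa$-forms over $K_0$. Hence the ratios of the traces generate
$K$.
\end{proof}

We fix a degree function. By a \emph{bundle} we mean a reflexive coherent
sheaf on $B$. All operations on bundles are taken in codimension $1$, and
subbundles correspond to subspaces of the generic fiber. We have the slope
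$\mu(\calE)=\deg(\det\calE)/\rk\calE$, the Harder--Narasimhan filtration, and
its extreme slopes $\mu_{\max}$ and $\mu_{\min}$ (see \cite[Section 4.3]{CM}
for this generality). If we allow subspaces defined over the perfect closure
of $K$, we get the \emph{strong} Harder--Narasimhan filtration. It is a
filtration of $F^{e*}\calE$ for large $e$, whose slopes we divide by $q$. Its
extreme slopes $\lambda_{\max}$ and $\lambda_{\min}$ satisfy
$$
\lambda_{\min}\leq\mu_{\min}\leq\mu\leq\mu_{\max}\leq\lambda_{\max}.
$$
Neither $\mu_{\min}$ nor $\lambda_{\min}$ decreases under a generically
surjective morphism. The next lemma is due to Ramanan and Ramanathan
\cite{RR}. We recall their argument, since our degree function is arbitrary.

\begin{lemma}\label{tensor}
We have
$\lambda_{\max}(\calE\otimes\calE')\leq
\lambda_{\max}(\calE)+\lambda_{\max}(\calE')$, and dually
$\lambda_{\min}(\calE\otimes\calE')\geq
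\lambda_{\min}(\calE)+\lambda_{\min}(\calE')$.
\end{lemma}
\begin{proof}
We work over the perfect closure of $K$. Let $U\subset\calE\otimes\calE'$ have
rank $u$. Its Pl\"ucker vector is unstable for the product of the two general
linear groups. Kempf's optimal one-parameter subgroup gives weight filtrations
$\calE^{\geq i}$ and $\calE'^{\geq i}$. By \cite[Proposition 1.12]{RR}, there
is a homogeneous polynomial, of degree $s$ say, which is non-zero at the
component of lowest weight of the vector, and which is semi-invariant under
the Levi subgroup with character
$\prod_i(\det_{\gr_i\calE}\cdot\det_{\gr_i\calE'})^{Ni}$, $N>0$. As the
representation is polynomial, only weights $i\geq0$ occur, and
$$
su=N\sum_{i\geq1}\rk\calE^{\geq i}=N\sum_{i\geq1}\rk\calE'^{\geq i}.
$$
We may choose the semi-invariant with coefficients in the prime field. Then it
gives a non-zero morphism
$(\det U)^s\to\bigotimes_i(\det\gr_i\calE\otimes\det\gr_i\calE')^{Ni}$.
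Therefore,
$$
s\deg U\leq N\sum_{i\geq1}(\deg\calE^{\geq i}+\deg\calE'^{\geq i})
\leq su\,(\lambda_{\max}(\calE)+\lambda_{\max}(\calE')).\qedhere
$$
\end{proof}

The following estimate is independent of the rank (compare Sun \cite{Su}). We
put $k_B=\deg K_B$.

\begin{lemma}\label{frobenius}
Let $H$ be spanning and $h=\deg H$. For all large $q$ and all bundles $\calE$,
\begin{align*}
\mu_{\min}(F^e_*\calE)&\geq\mu_{\min}(\calE)/q+(1-1/q)k_B/2-h,\\
\lambda_{\min}(F^e_*\calE)&\geq\mu_{\min}(\calE)/q-k_B/(2q)-2h.
\end{align*}
\end{lemma}
\begin{proof}
The functor $F^e_*$ multiplies ranks by $q^\kappa$ and lengths in codimension
$1$ by $q^{\kappa-1}$. Together with the duality
$(F^e_*\calE)^\vee\cong F^e_*(\calE^\vee((1-q)K_B))$, this gives
$$
\mu(F^e_*\calE)=\mu(\calE)/q+(1-1/q)k_B/2.
$$
Let $U\subset F^e_*\calE$ be the maximal destabilizing subbundle, and let
$\calE_1\subset\calE$ be the subbundle spanned by $U$. Each element of
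$H^0(qH)$ gives a morphism $U\to(F^e_*\calE_1)(H)$. Since $H$ is spanning,
their sum is generically surjective. Hence $\mu(U)\leq\mu(F^e_*\calE_1)+h$, and
\begin{equation}\label{upper}
\mu_{\max}(F^e_*\calE)\leq\mu_{\max}(\calE)/q+(1-1/q)k_B/2+h.
\end{equation}
The first inequality is the dual of \eqref{upper}.

Let $Q$ be the semistable quotient of $F^{e*}\calE$ of least slope. There is a
non-zero morphism $\calE\to F^e_*Q$. Applying \eqref{upper} to $Q$ and letting
$q\to\infty$, we get $\mu_{\min}(\calE)\leq\lambda_{\min}(\calE)+k_B/2+h$ for
every bundle $\calE$. We apply this to $F^e_*\calE$ and obtain the second
inequality.
\end{proof}

\section{Slopes of direct images}
In this section and the next, $f:X\to B$ is a morphism of normal projective
varieties with $f_*\calO_X=\calO_B$, $\dim X=n$ and $\dim B=\kappa\geq 1$. We
assume that the generic fiber $Y$ is regular of dimension $r=n-\kappa\geq1$,
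that $bK_Y\sim0$, and that $A$ is very ample on $Y$ with $A^r\leq d$.

Let $\varpi$ be a rational $b$-canonical form on $X$ without zeros or poles on
$Y$. We put
\begin{equation}\label{defD}
D=\sum_P\gamma_PP,\qquad
\gamma_P=\min_E\frac{\ord_E\varpi}{b\,\ord_Ef^*P},
\end{equation}
where $P$ runs over the prime divisors of $B$, and $E$ over the prime divisors
of $X$ which dominate $P$. We assume that $D$ is big. Let $\Sigma$ be the
finite set of those $P$ which are dominated by a component of $\divi\varpi$.
For each $P\in\Sigma$ we choose one divisor $E_P$ which attains the minimum,
and we put
$$
e_P=\ord_{E_P}f^*P,\qquad\Delta=\sum_{P\in\Sigma}(1-1/e_P)P.
$$
Then we have
\begin{equation}\label{round}
\lfloor mD\rfloor\geq mD-\Delta\qquad\text{if $b$ divides $m$.}
\end{equation}

Choose a nonsingular open set $X^\circ\subset f^{-1}(B_{\rm reg})$ containing
$Y$ whose vertical prime divisors are exactly the $E_P$ and those which
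dominate a prime divisor not in $\Sigma$. On $X^\circ$ we have
$\divi\varpi=bf^*D$ and $f^*P=e_PE_P$. Let $L$ be a divisor on $X$ which
extends $A$, and let $\Lambda$ be the group generated by the integral divisors
of $B$ and the $P/e_P$. For $j\geq1$, $m\in\Z$ and $G\in\Lambda$, we set
$$
V(j,m,G)=f_*\calO_{X^\circ}(jL+mK_X+f^*G),\qquad V(j)=V(j,0,0).
$$
We fix a degree function and a spanning divisor $H$, and we put
$$
\delta=\deg D,\qquad h=\deg H,\qquad\eta=\delta+2h,\qquad l=r+3.
$$
Note that $\delta,h\geq0$.

\begin{lemma}\label{asymptotic}
The $V(j,m,G)$ are bundles, and $a=\liminf_j\lambda_{\min}(V(j))/j$ is finite.
Moreover, the following hold.

$(1)$ If a subbundle $U\subset V(j)$ has no base points on $Y$, then
$\lambda_{\min}(U)\leq ja$.

$(2)$ We have $\lambda_{\min}(V(j,m,G))\geq ja+m\delta+\deg G-o(j)$ as
$j\to\infty$, uniformly in $m$ and $G$.
\end{lemma}
\begin{proof}
Let $L'$ be an ample Cartier divisor on $X$, let $P\in\Sigma$, and let $\pi$
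be a uniformizer at $P$. The ring $R=\bigoplus_j(f_*\calO_X(jL'))_P$ is normal
and excellent. For each $E$ over $P$, the function $s\mapsto\ord_Es+j$ on
$R_j$ defines a divisorial valuation centered at $(\pi,R_+)$. By Izumi's
theorem \cite{Re}, each of these valuations is bounded on $R$ by a constant
multiple of any other. If $s\in R_j\setminus\pi R_j$, then
$\ord_Es<\ord_E\pi$ for some $E$. Hence $\ord_{E_P}s\leq cj$ for a constant
$c$. It follows that, in codimension $1$,
$$
f_*\calO_{X^\circ}(jL')\subset(f_*\calO_X(jL'))\Bigl(cj\sum_{P\in\Sigma}P\Bigr).
$$
Since every divisor is bounded above by an ample one, the $V(j,m,G)$ are
bundles. Now take $L'\geq L$ and a closed point $y\in Y$ outside the supports
of $L$ and $L'$. Let $g:B_y\to B$ be the normalization of its closure.
Evaluation at $y$ gives a non-zero morphism $V(j)\to(g_*\calO_{B_y})(jG')$ for
a fixed divisor $G'$. Hence $a<\infty$.

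In (1), the multiplication $U\otimes V(i)\to V(i+j)$ is generically surjective
for large $i$. Thus (1) follows from Lemma \ref{tensor}. Taking $U=V(1)$, we
get $a>-\infty$.

Put $m_1=b\prod e_P$. For an integral divisor $G'$ we have
$$
V(j,m+m_1,G+G')\cong V(j,m,G)(m_1D+G').
$$
So it suffices to prove (2) for finitely many pairs $(m,G)$. For each of them,
$V(j_0,m,G)\otimes V(j-j_0)\to V(j,m,G)$ is generically surjective for a fixed
large $j_0$ and all $j>j_0$. We conclude by Lemma \ref{tensor}.
\end{proof}

\begin{lemma}\label{fiber}
$(1)$ A non-zero section of $jA$ has order at most $jd$ at every closed point
of $Y$. In particular, $h^0(Y,jA)\leq d(jd+1)^r$.

$(2)$ For large $q$, the sheaf $F^e_*\calO_Y(iA+mK_Y)$ is globally generated
for all $i\geq(r+1)q$ and all $m$.
\end{lemma}
\begin{proof}
The scheme $Y\otimes_K\bar K$ is Cohen--Macaulay. The section and $r-1$
general hyperplanes through a point over the given one define a finite scheme
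of length $jA^r$. This length is at least the order of the section. Taking
jets at a closed point of degree at most $d$, we get the bound for $h^0$.
Since $K_Y$ is torsion, the sheaves in (2) are $0$-regular with respect to $A$
by Serre's vanishing theorem.
\end{proof}

\begin{lemma}\label{threshold}
Every non-zero subbundle $U\subset V(j,m,G)$ satisfies
$$
\lambda_{\min}(U)\leq j(a+d\eta)+m\delta+\deg G.
$$
\end{lemma}
\begin{proof}
For sufficiently divisible $i$, multiplication gives a non-zero morphism
$U^{\otimes i}\to V(ij)(imD+iG)$. By Lemma \ref{tensor}, we may therefore
assume that $m=0$ and $G=0$. Put $N=\lfloor(q-1)/(jd)\rfloor$. Multiplication
and the trace give a morphism
$$
F^e_*\bigl(U^{\otimes N}\otimes V(ql-Nj,\,1-q,\,0)\bigr)\longrightarrow V(l).
$$
Let $s\neq0$ be in the generic fiber of $U$. By Lemma \ref{fiber} (1), we have
$s^N\notin\m_y^{[q]}$ at every closed point $y\in Y$. Since $Y$ is regular,
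$s^N$ is part of a basis of $F^e_*\calO_{Y,y}$. Hence
$$
\Tr(s^N\cdot):F^e_*\calO_Y((ql-Nj)A+(1-q)K_Y)\longrightarrow\calO_Y(lA)
$$
is surjective. By Lemma \ref{fiber} (2), the image of our morphism has no base
points on $Y$ for large $q$. Its $\lambda_{\min}$ is thus at most $la$, by
Lemma \ref{asymptotic} (1). We estimate it from below by Lemmas \ref{tensor},
\ref{frobenius} and \ref{asymptotic} (2), and let $q\to\infty$. We get
$$
la\geq\frac{\lambda_{\min}(U)}{jd}+\Bigl(l-\frac1d\Bigr)a-\delta-2h,
$$
which is the assertion.
\end{proof}

Lemma \ref{threshold} concerns subspaces defined over $K$. Over the perfect
closure a section may be nilpotent, and then the proof says nothing. The next
lemma removes this difficulty.

\begin{lemma}\label{gap}
Let $\calE$ be any bundle on $B$. If two consecutive strong slopes of $\calE$
differ by more than $\theta=2nld\eta$, then the step of the strong
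Harder--Narasimhan filtration between them is defined over $K$.
\end{lemma}
\begin{proof}
We first construct vector fields on $X^\circ$. Let
$\omega=\omega_{X^\circ}$ and $\calT_0=F^e_*V(ql,1,0)$. By Lemma \ref{fiber}
(2), for large $q$ the composite
$$
f^*\calT_0\longrightarrow F^e_*\omega\otimes\calO(lL)
\longrightarrow F_*\omega\otimes\calO(lL)
$$
is generically surjective. The sheaf $F^*F_*\omega$ surjects onto the sheaf
$P^1(\omega)$ of principal parts. The exact sequence
$0\to\Omega^1\otimes\omega\to P^1(\omega)\to\omega\to0$ gives a surjection
$$
\textstyle\bigwedge^nP^1(\omega)\longrightarrow
\Omega^{n-1}\otimes\omega^n\cong T_{X^\circ}\otimes\omega^{n+1}.
$$
Setting $\calT=(F^*\calT_0)^{\otimes n}$, we obtain a generically surjective
morphism
\begin{equation}\label{fields}
f^*\calT\longrightarrow T_{X^\circ}\otimes\calO(nplL+(n+1)K_X).
\end{equation}
By Lemmas \ref{tensor}, \ref{frobenius} and \ref{asymptotic} (2), we have
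$\lambda_{\min}(\calT)\geq np(la-2h)-o(1)$ as $q\to\infty$.

Let $\calG$ be a bundle with a non-zero morphism
$f^*\calG\to\Omega^1_{X^\circ}$. Pairing it with \eqref{fields}, we get a
non-zero morphism $\calG\otimes\calT\to V(npl,n+1,0)$. Lemma \ref{threshold},
applied to its image, gives in the limit
\begin{equation}\label{forms}
\lambda_{\min}(\calG)\leq npld\eta+2nph+(n+1)\delta\leq p\theta.
\end{equation}

Now suppose that the step in question is not defined over $K$. Write it as
$U\subset F^{i*}\calE$ with $i\geq1$ minimal, and put
$\calG=U\otimes(F^{i*}\calE/U)^\vee$. By Lemma \ref{tensor} we have
$\lambda_{\min}(\calG)>p^i\theta\geq p\theta$. The canonical connection on
$F^{i*}\calE$ gives the second fundamental form $\calG\to\Omega^1_B$.

Write a basis of the generic fiber of $U$ in reduced echelon form with respect
to a basis which comes from $\calE$. The entries of the second fundamental
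form are the differentials of the entries of this matrix. By the minimality of
$i$, some entry $g\in K$ is not a $p$-th power in $K$. Since $K$ is
algebraically closed in $k(X)$, it is not a $p$-th power in $k(X)$, and so
$dg\neq0$ on $X$. Thus the composite
$f^*\calG\to f^*\Omega^1_B\to\Omega^1_{X^\circ}$ is non-zero. This contradicts
\eqref{forms}.
\end{proof}

\begin{proposition}\label{maxslope}
For $V=V(j,0,G)$ we have
$$
\lambda_{\max}(V)\leq j(a+d\eta)+\deg G+(\rk V-1)\theta.
$$
\end{proposition}
\begin{proof}
Let $U$ be the first step of the strong filtration which is followed by a gap
larger than $\theta$, or $U=V$ if there is none. Then
$\lambda_{\min}(U)\geq\lambda_{\max}(V)-(\rk V-1)\theta$. By Lemma \ref{gap},
$U$ is a subbundle of $V$, and Lemma \ref{threshold} applies.
\end{proof}

\section{An inequality on the base}
We keep the notation of Section 3, and we put
$$
\rho=d(2nld+1)^{n},\qquad C_0=18nld\rho^3.
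$$
Since $l\leq n+2$, we may enlarge $C_0$ to an integer depending only on $n$
and $d$.

\begin{theorem}\label{inequality}
For every degree function and every spanning divisor $H$,
$$
\deg(K_B+\Delta)\leq C_0(\deg D+2\deg H).
$$
\end{theorem}
\begin{proof}
The images of the maps $\Tr:H^0(Y,qlA+(1-q)K_Y)\to H^0(Y,lA)$ decrease with
$q$. Let $I$ be their stable value. The corresponding space for $l-1$ has no
base points by Lemma \ref{fiber} (2), and $I$ contains its product with
$H^0(Y,A)$. Hence $I$ is a very ample linear system.

For $G\in\Lambda$, let $J(G)\subset V(l,0,G)$ be the subbundle with generic
fiber $I$. The trace $F^e_*V(ql,1-q,qG)\to J(G)$ is generically surjective for
large $q$. By Lemmas \ref{frobenius} and \ref{asymptotic} (2), we get
\begin{align}
\mu_{\min}(J(G))&\geq la+\deg G-\delta-h+k_B/2,\label{J1}\\
\lambda_{\min}(J(G))&\geq la+\deg G-\eta.\label{J2}
\end{align}
Put $c=\rho\theta$, so that $c\geq\eta$. By Proposition \ref{maxslope} and
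Lemma \ref{fiber} (1), we have
\begin{equation}\label{J3}
\lambda_{\max}(V(j,0,G))\leq ja+\deg G+c\qquad(j=l,\,2l).
\end{equation}
Comparing \eqref{J1} with \eqref{J3}, we get $k_B\leq4c$.

It remains to bound $\deg\Delta$. Take $0\neq s_0\in I$. Choose
$G_0\in\Lambda$ so that $s_0$, as a section of $lL+f^*G_0$, has order $0$
along every $E_P$. Put $J_0=J(G_0)$ and $J_1=J(G_0+\Delta)$. We consider the
morphism
$$
\Phi:\mathcal Hom(J_0,J_1)\longrightarrow
\mathcal Hom\bigl(J_0\otimes J_0,\,V(2l,0,2G_0+\Delta)\bigr)
$$
defined by $\Phi(\varphi)(s\otimes s')=s\varphi(s')-s'\varphi(s)$.

An element of its generic kernel is the multiplication by a function
$g\in k(X)$ with $gI\subset I$. Such a $g$ is algebraic over $K$, and hence
lies in $K$. Suppose that $g$ maps $J_0$ into $J_1$ at $P$. If
$P\notin\Sigma$, the two lattices coincide, and $g$ is regular at $P$. If
$P\in\Sigma$, then $gs_0\in J_1$ gives $\ord_Pg\geq-(1-1/e_P)$, and again $g$
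is regular at $P$. Therefore $\ker\Phi=\calO_B$.

By \eqref{J2}, \eqref{J3} and Lemma \ref{tensor}, the source of $\Phi$ has
slope at least $\deg\Delta-c-\eta$, and the target has $\mu_{\max}$ at most
$\deg\Delta+c+2\eta$. With $\rho_0=\dim I\leq\rho$, we obtain
$$
\rho_0^2(\deg\Delta-c-\eta)\leq(\rho_0^2-1)(\deg\Delta+c+2\eta).
$$
Hence $\deg\Delta\leq5\rho^2c$, and
$\deg(K_B+\Delta)\leq9\rho^2c\leq C_0\eta$.
\end{proof}

If $r=0$, we take $b=1$, $D=K_B$ and $\Delta=0$. Then Theorem
\ref{inequality} is trivial, and we include this case from now on.

\begin{corollary}\label{birational}
Put $C_1=(2n+3)C_0+n+3$. Assume that $H\preceq xD$ for a generically finite
divisor $H$ and a rational number $x\geq1$. Then $|\lfloor mD\rfloor+N|$ is
birational for every multiple $m\geq C_1x$ of $b$ and every numerically
trivial Cartier divisor $N$.
\end{corollary}
\begin{proof}
Put $G=\lfloor mD\rfloor+N-K_B$. We apply Theorem \ref{inequality} to the
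spanning divisor $(\kappa+1)H$. By \eqref{round}, every degree function
satisfies
$$
\deg(G-(\kappa+2)H)\geq
\bigl(m-C_0(1+2(\kappa+1)x)-(\kappa+2)x\bigr)\deg D\geq\deg D.
$$
The assertion follows from Lemmas \ref{duality} and \ref{adjoint}.
\end{proof}

\section{Seshadri constants}
Let $H$ be an ample $\Q$-Cartier integral divisor on $B$. For a nonsingular
point $x$, let $\epsilon(H;x)$ be the infimum of
$(H\cdot\Gamma)/\mult_x\Gamma$ over the curves $\Gamma$ through $x$. We use
its description by jets (cf.\ \cite{MS}). The condition $\epsilon(H;x)>1$ is
open in $x$. If it holds, then for any fixed divisor $G$ the sections of
$G+jH$ separate $j$-jets at $x$ for all large $j$.

\begin{lemma}\label{jets}
If $\epsilon(H;x)>1$ for some $x$, then $\kappa H$ is spanning and
$K_B+(\kappa+1)H$ is generically finite.
\end{lemma}
\begin{proof}
Since $\m_x^{\kappa q}\subset\m_x^{[q]}$, the sheaf $F^e_*\calO(\kappa qH)$ is
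generated by global sections at $x$ for large $q$. Since
$\m_x^{(\kappa+1)q}\subset(\m_x^2)^{[q]}$, the traces of the sections of
$K_B+(\kappa+1)qH$ separate $1$-jets at $x$.
\end{proof}

The proof of the next proposition uses the restriction of the trace to a
center of $F$-purity, as in Schwede \cite{S}.

\begin{proposition}\label{subvariety}
Assume that $K_B\preceq cH$ for an integer $c\geq1$, and that
$1<\sup_x\epsilon(H;x)\leq2$. Then a general point of $B$ lies on a subvariety
$W$ of dimension $w\geq1$ with $H^w\cdot W\leq C_2(\kappa,c)$.
\end{proposition}
\begin{proof}
Write $cH-K_B\sim_\Q G\geq0$. Let $x$ be a nonsingular point outside $G$ with
$\epsilon(H;x)>1$, and choose a curve $\Gamma$ with
$H\cdot\Gamma<3\mult_x\Gamma$. Let $S_i\subset H^0(K_B+iH)$ be the space of
sections which vanish on $\Gamma$. If a section $s$ has order at least
$3(c+i)$ at $x$, then the divisor $\divi s+G\sim_\Q(c+i)H$ must contain
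$\Gamma$, so that $s\in S_i$. Hence $S_i$ has codimension at most
$(3(c+i))^\kappa$.

Let $Z_j\subset B_{\rm reg}$ be the common zero set of $S_1,\dots,S_j$. Put
$j_0=1$ and $j_{i+1}=\kappa(c+j_i+1)+2$. Choose irreducible components
$W_\kappa\subset\dots\subset W_0$ of $Z_{j_\kappa},\dots,Z_{j_0}$ which contain
$\Gamma\cap B_{\rm reg}$. Their dimensions lie between $1$ and $\kappa$, so
$W_i=W_{i+1}$ for some $i$. Let $W$ be the closure of $W_i$, and put
$w=\dim W$, $j=j_i$ and $j'=j_{i+1}$. As $S_{j'}$ vanishes on $W$, the
restriction $R$ of $H^0(K_B+j'H)$ to $W$ satisfies
\begin{equation}\label{few}
\dim R\leq(3(c+j'))^\kappa.
\end{equation}

Let $(\calO,\m)$ be the local ring of $B$ at the generic point of $W$. It is
regular, and the ideal generated by $S_1,\dots,S_j$ contains $\m^{N}$ for some
$N$. Choose a product $s$ of elements of $S_1\cup\dots\cup S_j$ with
$s\notin\m^{[q]}$ and with the largest possible number $t\geq 0$ of factors.
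Then $t\leq\kappa q$ and $\m^Ns\subset\m^{[q]}$. After multiplying $s$ by at
most $N$ elements of a fixed set of generators of $\m$, we have
\begin{equation}\label{socle}
s\notin\m^{[q]},\qquad\m s\subset\m^{[q]}.
\end{equation}

Put $c'=\kappa(c+j)+1$. The difference between $K_B+c'qH$ and the divisor of
which $s$ is a section has the form $t(cH-K_B)+t'H+G'$, where $t'\geq q$ and
$G'$ is fixed. Since $W\not\subset G$, for large $q$ this difference has a
section which does not vanish on $W$. So we may assume that
$s\in H^0(K_B+c'qH)$. Then $u\mapsto\Tr(su)$ maps $H^0((\kappa+1)qH)$ into
$H^0(K_B+j'H)$. After local trivialization it is a map $\calO\to\calO$, which
by \eqref{socle} is surjective and preserves $\m$. It therefore induces a
non-zero $q^{-1}$-linear map $\varphi:k(W)\to k(W)$.

The sheaf $F^e_*\calO(\kappa qH)$ is generated by global sections at $x\in W$.
Hence there are $v_1,\dots,v_{q^w}\in H^0(\kappa qH)$ whose restrictions form
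a basis of $k(W)$ over $k(W)^q$. The map $u\mapsto(\varphi(uv_i))_i$ is then a
semilinear injection of $H^0(qH)|_W$ into $R^{\oplus q^w}$. Letting
$q\to\infty$, we get $H^w\cdot W\leq w!\dim R$. We conclude by \eqref{few}.
\end{proof}

\section{Multicanonical systems}
We return to a nonsingular projective variety $X$ of type $(b,d)$.

\begin{lemma}\label{model}
There is a morphism $f:X'\to B$ as in Section $3$ with generic fiber $Y$ such
that, for every positive multiple $m$ of $b$,
\begin{equation}\label{sections}
H^0(X,mK_X)=H^0(B,\lfloor mD\rfloor)\cdot\varpi^{m/b}.
\end{equation}
We may assume that $B$ dominates any given projective model of $K$.
\end{lemma}
\begin{proof}
Take any normal projective model $X'\to B$ with generic fiber $Y$. Consider
the prime divisors of $X$ whose valuations are non-trivial on $K$. All but
finitely many of them are divisors on $X'$ which dominate divisors on $B$. The
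restrictions of the remaining valuations to $K$ are divisorial. By Zariski's
lemma \cite[Lemma 2.45]{KM}, we can remove these exceptions by normalized
blowing-ups of $B$ and of vertical centers on $X'$. This does not change $Y$.

A multicanonical form on $X$ is regular along every prime divisor of $X'$.
Hence it lies in the right-hand side of \eqref{sections}. Conversely, an
element of the right-hand side is regular along the divisors just considered.
Every other prime divisor of $X$ has its center in $Y$, where $X'$ is
nonsingular and the form is regular. This proves \eqref{sections}, which also
shows that $D$ is big.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainA}]
The integer $m_0$ is a multiple of $b$, and $\lfloor m_0D\rfloor$ is
generically finite by Lemma \ref{model}. We apply Corollary \ref{birational}
with $x=m_0$. Thus we can take $C=C_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainB}]
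In each case it suffices to find a generically finite divisor $H\preceq xD$
with $x/b$ bounded.

\medskip\noindent
Case (1). Let $f:X\to B$ be the fibration defined by $K_X$. Then $D$ is ample,
$\divi\varpi=bf^*D$, and \eqref{sections} holds. Take a closed point of $Y$ of
degree $d'\leq d$, and let $g:B'\to B$ be the normalization of its closure in
$X$. The divisor $bg^*D$ is Cartier, and so $bd'D$ is integral. Let $W$ be a
subvariety of dimension $w\geq1$ through a general point of $B$. It is
dominated by a subvariety $W'\subset B'$ of degree at most $d$ over $W$. As
$K_X$ is Cartier, we have
\begin{equation}\label{integral}
d\,(D^w\cdot W)\geq K_X^w\cdot W'\geq1.
\end{equation}

Let $\nu$ be the least positive multiple of $bd'$ with
$\sup_x\epsilon(\nu D;x)>1$, and put $H=\nu D$. By Lemma \ref{jets},
$\kappa H$ is spanning. By Theorem \ref{inequality} and Lemma \ref{duality},
we have $K_B\preceq cH$ with $c=(2n+1)C_0+1$.

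If $\nu>bd'$, then $\sup_x\epsilon(H;x)\leq2$ by the minimality of $\nu$. In
this case Proposition \ref{subvariety} and \eqref{integral} give
$\nu\leq dC_2(\kappa,c)$. Hence $\nu/b$ is bounded in any case. The divisor
$K_B+(\kappa+1)H$ is generically finite by Lemma \ref{jets}, and it is
$\preceq(c+n+1)\nu D$.

\medskip\noindent
Case (2). We take the model of Lemma \ref{model} so that there is a morphism
$\alpha:B\to\mathcal A$ to an abelian variety which is generically finite onto
its image. Let $\Theta$ be a symmetric very ample divisor on $\mathcal A$.
Choose a prime $\ell\neq p$ with $\alpha^*\Theta\preceq\ell^2D$. Let
$\pi:\tilde B\to B$ be the pull-back of the multiplication by $\ell$. The base
change of $f$ to a component of $\tilde B$ satisfies the assumptions of Section
3, and its divisor \eqref{defD} is $\pi^*D$. The pull-back $H$ of $\Theta$ by
the projection $\tilde B\to\mathcal A$ is generically finite, and
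$H\preceq\pi^*D$.

Put $G=\lfloor bC_1D\rfloor$. By Corollary \ref{birational}, for every
$N\in\Pic^0(\mathcal A)$ we have
$$
0\neq H^0(\tilde B,\pi^*(G+\alpha^*N))=
\bigoplus_{N'\in\Pic^0(\mathcal A)[\ell]}H^0(B,G+\alpha^*(N+N')).
$$
So finitely many translates of the closed set
$\{N\mid H^0(G+\alpha^*N)\neq0\}$ cover $\Pic^0(\mathcal A)$. Hence this set is
the whole of $\Pic^0(\mathcal A)$.

We claim that $2G$ is generically finite (cf.\ Chen and Hacon \cite{CH}). If
not, a general point $z$ lies on a curve $\Gamma$ which is contracted by
$|2G|$ but not by $\alpha$. For general $N$, choose sections $s_{\pm N}$ of
$G\pm\alpha^*N$ which do not vanish at $z$. We regard them as sections of
$G'\pm\alpha^*N$ for a fixed Cartier divisor $G'\geq G$. The products
$s_Ns_{-N}$ are proportional to each other on the normalization
$\tilde\Gamma$. So only finitely many divisors occur as
$\divi(s_N|_{\tilde\Gamma})$, and the homomorphism
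$\Pic^0(\mathcal A)\to\Pic^0(\tilde\Gamma)$ is zero. This is impossible, since
$\alpha$ is not constant on $\Gamma$. Thus $2G$ is generically finite, and
$2G\preceq2bC_1D$.

\medskip\noindent
Case (3). By Case (2) we may assume that $B=\PP^1$. We use the model of Lemma
\ref{model} and the usual degree. A point is a spanning divisor, so we take
$h=1$. Theorem \ref{inequality} gives $\deg\Delta\leq C_0(\delta+2)+2$. If
$\delta\geq1$, then $\lfloor6C_0bD\rfloor$ has positive degree by
\eqref{round}, and we are done. Assume that $\delta<1$. Then $\eta<3$. In what
follows, ``bounded'' means bounded in terms of $n$ and $d$.

Put $u=\lceil la-\eta\rceil$. By \eqref{J2}, the bundle $J(-u\infty)$ is
globally generated. We choose a basis $s_0,\dots,s_N$ of $I$ among its global
sections. This embeds $Y$ in $\PP^N_K$ with degree at most $j=l^rd$. The forms
of degree $j$ over $K$ which vanish on $Y$ define $Y$ as a set, as one sees by
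taking cones over $Y$. They form the generic kernel of
$$
\operatorname{Sym}^j(\calO_{\PP^1}^{N+1})\longrightarrow V(jl,0,-ju\infty).
$$
By Proposition \ref{maxslope}, the maximal slope of the target is bounded
above. Hence the kernel is a sum $\bigoplus\calO(-c_i)$ with bounded
$c_i\geq0$. The closure of $Y$ in $\PP^1\times\PP^N$ is therefore a component
of the zero set of forms of bounded bidegree, and it has bounded degree.
Consequently, all these closures are geometric fibers of one family of
subschemes of $\PP^1\times\PP^{\rho}$ over a scheme $T$ of finite type over
$\Z$. We may assume that its fibers are geometrically integral.

If the geometric generic fiber over an integral subscheme of $T$ has a
projective resolution, then a dense open subset of this subscheme has a finite
cover over which the family has a simultaneous projective resolution. We apply
this to the generic points of characteristic $0$, by Hironaka's theorem and
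Noetherian induction. The remaining part of $T$ lies over finitely many
primes, and we take $p_0$ larger than all of them. If $n\leq3$, we continue
the induction over these primes by the theorem of Cossart and Piltant
\cite{CP}. The same is possible for any prime for which projective resolutions
exist in dimension $n$.

We conclude that $X$ is birational over $\PP^1$ to a nonsingular projective
variety $X''$ whose fibers over $\PP^1$ have all multiplicities at most a
bounded number $e_0$. Define $D''$ by \eqref{defD} on $X''$. As in Lemma
\ref{model}, the equality \eqref{sections} holds for $D''$. Hence
$b\,e_0!\,D''$ is an integral divisor of positive degree. So the image of
$|b\,e_0!\,K_X|$ is a curve, and Theorem \ref{mainA} applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{mainC}]
Let $Y$ be the curve in question. Then $K_Y\sim0$ and $[K:K^p]=p^{n-1}$. By
Tanaka \cite[Theorems 11.8 and 11.9]{T}, a regular non-smooth curve of genus
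$1$ with constant field $K$ exists only for $p\leq3$, and it has a divisor
$A_0$ whose degree is positive and bounded in terms of $[K:K^p]$. We have
$H^1(Y,iA_0)=0$ for $i\geq1$. Hence $2A_0$ has no base points, and $6A_0$ is
very ample by Castelnuovo--Mumford regularity. So $X$ is of type $(1,d)$ with
$d$ depending only on $n$. The assertions follow from Theorems \ref{mainA} and
\ref{mainB}.
\end{proof}

\end{document}
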